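\documentclass{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Brk}{\mathcal{B}^{\mathrm{rk}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lh}{\mathsf{L}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\dhat}{\widehat{d_B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\crit}{crit}
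\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}

\title[Discriminative power of stable signed barcodes]{On the discriminative power of bottleneck-stable signed barcodes\\ of multi-parameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signed barcodes extend the persistence barcode to several parameters, and some of them, notably the rank exact decomposition, are stable under signed bottleneck matchings.
We show that this kind of stability forces a loss of discriminative power.
Consider any finite signed barcode that does not depend on the unit and origin of the first parameter, and whose bars have boundedly many critical values.
If it is stable, then the signed barcode of a module can be matched with the empty one at a cost controlled by the largest change between two consecutive slices of the module, however large the module itself is.
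As a consequence, the rank exact decompositions of the multicover bifiltrations of any two generic clouds of $N$ points in $\R^d$ are at signed bottleneck dissimilarity at most $9(d+1)/N$.
Another consequence is that an unsigned barcode with these properties is empty on all modules of bounded support.
We also compute the generic value of the dissimilarity between rank exact decompositions.
It is an explicit function of the classes that never die, and the finite bars contribute nothing to it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and objectives}

In one-parameter persistence, the bottleneck distance between barcodes equals the interleaving distance between modules.
One inequality says that barcodes are stable.
The other says that comparing them by matchings loses no information.
Applications need both, since a dissimilarity that is identically zero is also stable.

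With two or more parameters, the rank invariant need not be described by any barcode \cite{BL22}, but it is described by a \emph{signed} barcode \cite{BOO25}.
Signed barcodes are compared using the signed bottleneck dissimilarity $\dhat$ of Oudot and Scoccola \cite{OS24}, whose matchings may also pair a positive and a negative bar of the same module.
Building on work of Bjerkevik \cite{Bje21}, stability in $\dhat$ was proven for multigraded Betti numbers in \cite{OS24}, and for the rank exact decomposition by Botnan, Oppermann, Oudot, and Scoccola \cite{BOOS24}.
These papers show that $\dhat$ is, up to a constant, the most discriminative of the stable dissimilarities that are balanced.
They also propose a general method for obtaining further stable signed barcodes from exact structures.
The stated goal is a discrete invariant with a dissimilarity that is stable, computable, and as discriminative as possible.

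How discriminative $\dhat$ actually is has remained unclear.
It violates the triangle inequality \cite[Example~4.1]{OS24}, and a stable balanced dissimilarity that satisfies this inequality is trivial \cite[Proposition~6.8]{BOOS24}.
Related triviality theorems hold for continuous additive invariants \cite{Ber23,BBS26}.
These obstructions rely on the triangle inequality or on a continuity assumption, and $\dhat$ escapes them.
They give no bound on its value for a given pair of modules.

Our objective is to determine that value, both for modules coming from data and for generic modules.
We find that it is typically close to zero.
The reason is stability itself, so passing to another exact structure with finitely parametrized bars does not help.

\subsection{Mathematical framework and contributions}

Precise definitions are given in Sections~\ref{sec:background} and~\ref{sec:jumps}.
We fix $n\geq 2$, and all modules are finitely presentable $\R^n$-persistence modules.
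Fixing the first parameter at $x$ gives a \emph{slice} $M_x$ of a module $M$, which has $n-1$ parameters.
The slice changes at finitely many \emph{critical values} of $x$.
The \emph{jump} of $M$ measures the largest of these changes.
It is the infimum of the $\omega$ such that, at each critical value $t$, the structure morphism $M_{t^-}\to M_t$ can be inverted up to a shift by $\omega$.
A module that is built in many small steps can have a tiny jump and still be far from zero.

A \emph{signed barcode invariant} $\B$ assigns a finite signed barcode to each module.
We call it \emph{natural} if it commutes with translations and dilations of the first parameter.
It has \emph{complexity} at most $s$ if each of its bars has at most $s$ critical values.
It is \emph{stable with modulus $f$} if $\dhat(\B(M),\B(N))\leq f(d_I(M,N))$, where $f$ is non-decreasing and $f(r)\to0$ as $r\to 0$.
The Betti numbers and the rank exact decomposition $\Brk$ are natural and stable, with complexity $1$ and $2$, respectively.
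Our first result does not assume that $\B$ is additive, or that it comes from a resolution.

\begin{result}[Theorem~\ref{thm:jump}, Proposition~\ref{prop:hooks}]\label{res:jump}
Let $\B$ be natural, of complexity at most $s$, and stable with modulus $f$. Then
\[
\dhat(\B(M),\varnothing)\leq s\cdot f(\omega)\qquad\text{for every module $M$ and every }\omega>\jump(M).
\]
For the rank exact decomposition, $\dhat(\Brk(M),\varnothing)\leq(2n-1)^2\cdot\jump(M)$.
\end{result}

The idea of the proof is as follows.
A module with small jump is interleaved with a slight translate of itself, using no shift at all in the first parameter.
This interleaving survives any dilation of the first axis, while a large dilation moves the two signed barcodes far apart.
The matching provided by stability must then cancel each signed barcode against itself.

Every module of bounded support is a limit of modules whose jumps tend to zero.
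This gives the next result, whose second part shows that stable barcodes of this kind cannot avoid negative bars.

\begin{result}[Corollary~\ref{cor:dense}]\label{res:dense}
Let $\B$ be natural, stable, and of bounded complexity, and let $M$ and $N$ have bounded support.
For every $\eps>0$, there are modules $M'$ and $N'$ within $\eps$ of $M$ and $N$ such that $\dhat(\B(M'),\B(N'))\leq\eps$.
If $\B$ never has negative bars, then $\B(M)$ is empty.
\end{result}

Small jumps are also what one finds in data.
The multicover bifiltration is a basic density-sensitive construction, and it is robust to outliers \cite{She12,BL24}.
Write $M_X$ for its reduced homology in a fixed degree, with the number of covering balls normalized by $|X|$.

\begin{result}[Theorem~\ref{thm:multicover}]\label{res:multicover}
Let $X,Y\subseteq\R^d$ each have at least $N$ points, with no $d+2$ points of either set on a common sphere. Then
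\[
\dhat\big(\Brk(M_X),\Brk(M_Y)\big)\leq\frac{9(d+1)}{N}.
\]
\end{result}

In particular, for samples from \emph{any} two distributions with densities, the dissimilarity tends to zero almost surely as the samples grow.
It cannot separate a circle from a single tight cluster (Example~\ref{ex:circle}).
Proposition~\ref{prop:rips} is an analogous statement for function-Rips bifiltrations.

Our last result identifies exactly what survives in the generic case, with no assumption on supports.
The classes of $M$ that never die are born along finitely many hypersurfaces of $\R^n$, which we call the \emph{fronts} of $M$.
Group together the fronts of $M$ and $N$ that are connected by steps of length at most $\gamma$.
We let $\gap(M,N)$ be the least $\gamma$ for which every group has as many fronts of $M$ as of $N$.

\begin{result}[Theorem~\ref{thm:generic}]\label{res:generic}
We have $\dhat(\Brk(M),\Brk(N))\geq\gap(M,N)$ for all $M$ and $N$.
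For every $\eps>0$, there is an open and dense set of pairs $(M,N)$ on which
\[
\dhat\big(\Brk(M),\Brk(N)\big)\leq\gap(M,N)+\eps.
\]
\end{result}

The gap is zero when all classes eventually die.
It is always at most the \emph{infimum}, over diagonal lines, of the bottleneck distances between the restricted modules.
Thus, generically, $\dhat$ is no more informative than ordinary persistence along the least informative diagonal line.
By the universality theorem of \cite{BOOS24}, the upper bounds in Results~\ref{res:multicover} and~\ref{res:generic} hold for every stable balanced dissimilarity.

The proof of Result~\ref{res:generic} moves bars along chains of nearly cancelling pairs, a device taken from \cite{OS24,BOOS24}.
There, the chains are put in by hand.
Here, we show that a generic module already contains them.
The form of the statement is modeled on the generic indecomposability theorem of Bauer and Scoccola \cite{BS25}.

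These results concern the comparison of signed barcodes by bottleneck matchings.
The rank exact decomposition itself still determines the rank invariant.
In Section~\ref{sec:other}, we give a converse for signed barcodes with few negative bars, and we discuss the invariants and distances to which our results do not apply.

\section{Background and notation}\label{sec:background}

We fix a field $\Bbbk$ and an integer $n\geq2$.
For $a,b\in\R^n$, we write $a\ll b$ if $a_i<b_i$ for all $i$.
When a real number $\eps$ is used as a vector, it stands for $(\eps,\dots,\eps)$.
Distances in the parameter space are taken in the $\ell^\infty$-norm.

\subsection{Modules and interleavings}
A \emph{module} is a finitely presentable functor $M$ from the poset $\R^n$ to finite dimensional $\Bbbk$-vector spaces.
Being finitely presentable is equivalent to the existence of finite sets $G_1,\dots,G_n\subseteq\R$ of \emph{grid coordinates} with two properties: $M(a)=0$ if $a_i<\min G_i$ for some $i$, and $M(a)\to M(b)$ is invertible if $a\leq b$ and no $G_i$ meets $(a_i,b_i]$.
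We write $M(\infty)$ for the colimit of $M$, and $\rk_M(a,b)$ for the rank of $M(a)\to M(b)$, allowing $b=\infty$.

For $v\geq0$, let $M[v](a)=M(a+v)$, and let $\eta_v\colon M\to M[v]$ be given by the structure morphisms.
A \emph{$(u;v)$-interleaving} is a pair of morphisms $M\to N[u]$ and $N\to M[v]$ whose two composites are $\eta_{u+v}$.
If $u,v\leq\eps$, it induces an $(\eps;\eps)$-interleaving, or \emph{$\eps$-interleaving}.
The interleaving distance $d_I$ \cite{Les15} is the infimum of such $\eps$, and it defines our topology on modules.
A module is \emph{$\eps$-short} if it is $\eps$-interleaved with $0$, that is, if $\eta_{2\eps}=0$.

We use two elementary facts.
First, a monomorphism with $\eta_\delta=0$ on its cokernel induces a $\delta$-interleaving, and so does an epimorphism with $\eta_\delta=0$ on its kernel.
Second, if $M$ and $M'$ are $\delta$-interleaved and $a+\delta\leq b-\delta$, then
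\begin{equation}\label{eq:sandwich}
\rk_M(a-\delta,b+\delta)\leq\rk_{M'}(a,b)\leq\rk_M(a+\delta,b-\delta).
\end{equation}

\subsection{Signed barcodes and matchings}
A \emph{signed barcode} $\C=(\C_+,\C_-)$ is a pair of finite multisets of isomorphism classes of non-zero modules, called its positive and negative \emph{bars}.
We do not need the bars to be indecomposable.
Unions are taken with multiplicity, and $-\C=(\C_-,\C_+)$.

We say that $\C$ is \emph{$\eps$-null} if there is a partial matching between $\C_+$ and $\C_-$ in which matched bars are $\eps$-interleaved and unmatched bars are $\eps$-short.
Let $\|\C\|$ be the infimum of such $\eps$.
The \emph{signed bottleneck dissimilarity} is
\[
\dhat(\C,\D)=\|\C\cup-\D\|.
\]
Hence $\dhat(\C,\varnothing)=\|\C\|$ and $\dhat(\C,\D)\leq\max(\|\C\|,\|\D\|)$.
On barcodes without negative bars, $\dhat$ is the usual bottleneck distance $d_B$, which satisfies the triangle inequality.

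\subsection{The rank exact decomposition}
For $a\leq b$, with $a\in\R^n$ and $b\in\R^n\cup\{\infty\}$, let $\Lh_{a,b}$ be the interval module supported on $\{p: p\geq a,\ p\not\geq b\}$.
It is called a \emph{hook} if $a\neq b$, and it is zero if $a=b$.
The \emph{infinite} hooks $\Pj_a=\Lh_{a,\infty}$ are the free modules on one generator, and the other hooks are \emph{finite}.
We often identify $\Lh_{a,b}$ with the pair $(a,b)$.

Every module $M$ has a finite minimal resolution $P_\bullet\to M$ by sums of hooks that stays exact under $\Hom(L,-)$ for each hook $L$, and this resolution is unique up to isomorphism \cite{BOO25}, \cite[Theorem~2.7]{BOOS24}.
The \emph{rank exact decomposition} $\Brk(M)$ has the summands in even degrees as positive bars, and those in odd degrees as negative bars.
We set $c_n=(2n-1)^2$.

\begin{theorem}[{\cite{BOO25}, \cite[Theorem~2.3, Lemma~4.4, Theorem~6.1]{BOOS24}}]\label{thm:known}\leavevmode
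\begin{enumerate}
\item There is a unique finitely supported integer function $\mu_M$ on hooks such that $\rk_M=\sum_L\mu_M(L)\rk_L$.
The value $\mu_M(L)$ is the number of positive minus the number of negative copies of $L$ in $\Brk(M)$.
\item Two hooks are $\eps$-interleaved if and only if both are $\eps$-short or their corresponding endpoints are within $\eps$.
Moreover, $d_I(\Lh_{a,b},0)=\|b-a\|_\infty/2$.
\item For all modules $M$ and $N$, we have $\dhat(\Brk(M),\Brk(N))\leq c_n\cdot d_I(M,N)$.
\end{enumerate}
\end{theorem}

The rank of $\Lh_{a,b}$ at $p\leq q$ is $\one[a\leq p]\,(1-\one[b\leq q])$.
So, if $p\ll p'\leq q\ll q'$, then
\begin{equation}\label{eq:box}
\sum_{(u,v)}\pm\rk_M(u,v)\;=\;-\sum_{p\ll a\leq p',\ q\ll b\leq q'}\mu_M(a,b).
\end{equation}
Here $(u,v)$ runs over the $2^{2n}$ vertices of the box $[p,p']\times[q,q']$, with alternating signs and a positive sign at $(p',q')$.
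In the same way, the alternating sum of $\rk_M(-,\infty)$ over the vertices of $[p,p']$ is the sum of $\mu_M(a,\infty)$ over $p\ll a\leq p'$.
We refer to both identities as the \emph{box formula}.

\subsection{Restrictions to lines}\label{sec:lines}
A \emph{line} $\ell$ is always of the form $t\mapsto o+tv$ with $v\gg0$, and it is \emph{diagonal} if $v=(1,\dots,1)$.
A presentation of $M$ gives one of the one-parameter module $M|_\ell$, by keeping the matrix and replacing each grade $g$ with $\max_i(g_i-o_i)/v_i$.
An $\eps$-interleaving restricts to an $\eps/\min_i v_i$-interleaving on $\ell$.
By one-parameter stability, the barcode of $M|_\ell$ is therefore continuous in the bottleneck distance, both as a function of $(o,v)$ and as a function of $M$; see \cite{Lan18,LW15}.

\section{Stable signed barcodes and jumps}\label{sec:jumps}

In Section~\ref{sec:jumps-def}, we define jumps and relate them to interleavings.
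In Section~\ref{sec:bound}, we prove the general bound, and in Section~\ref{sec:dense}, we show that modules with small jump are dense among those of bounded support.

\subsection{Jumps}\label{sec:jumps-def}
For $x\in\R$, the \emph{slice} $M_x=M(x,-)$ is an $\R^{n-1}$-persistence module, and we have structure morphisms $\phi_{x,x'}\colon M_x\to M_{x'}$ for $x\leq x'$.
Shifts of slices are taken in $\R^{n-1}$.
We write $M_{t^-}$ for $M_x$ with $x<t$ sufficiently close to $t$.
The number $t$ is a \emph{critical value} if $M_{t^-}\to M_t$ is not invertible.
Critical values form a finite set $\crit(M)$.
For example, those of $\Lh_{a,b}$ are $a_1$ and, if $b\neq\infty$, also $b_1$.

\begin{definition}
A morphism of slices $u\colon A\to B$ is an \emph{$\omega$-isomorphism} if there is $g\colon B\to A[\omega]$ with $g\circ u=\eta_\omega$ and $u[\omega]\circ g=\eta_\omega$.
We let $\jump_t(M)\in[0,\infty]$ be the infimum of the $\omega$ for which $M_{t^-}\to M_t$ is an $\omega$-isomorphism, and we set $\jump(M)=\max_t\jump_t(M)$.
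\end{definition}

An $\omega$-isomorphism is an $\omega'$-isomorphism for all $\omega'\geq\omega$.
The composite of an $\omega$-isomorphism and an $\omega'$-isomorphism is an $(\omega+\omega')$-isomorphism.

For an increasing homeomorphism $\lambda$ of $\R$, define $\lambda M$ by $(\lambda M)_{\lambda(x)}=M_x$.
For a number $\sigma>0$, we write $\sigma M$ in the case $\lambda(x)=\sigma x$.
If $\sigma\geq1$ and $\sigma X$ and $\sigma Y$ are $\eps$-interleaved, then $X$ and $Y$ are interleaved with shift $(\eps/\sigma,\eps,\dots,\eps)$.
Thus,
\begin{equation}\label{eq:unstretch}
\sigma\geq 1\text{ and $\sigma X$, $\sigma Y$ are $\eps$-interleaved}\quad\Longrightarrow\quad\text{$X$, $Y$ are $\eps$-interleaved}.
\end{equation}

The first lemma says that a small jump can be delayed at a small cost, and that this cost does not depend on the scale of the first axis.

\begin{lemma}\label{lem:delay}
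Let $S\subseteq\crit(M)$, and assume that $\jump_t(M)<\omega$ for all $t\in S$.
Let $\tau>0$ be smaller than the distance between any two critical values of $M$.
Let $\lambda$ be an increasing homeomorphism that sends each $t\in S$ to $t+\tau$ and fixes the other critical values.
Then $d_I(\sigma M,\sigma\lambda M)\leq\omega$ for all $\sigma>0$.
\end{lemma}
\begin{proof}
Up to isomorphism, $N=\lambda M$ agrees with $M$ except for $x\in[t,t+\tau)$ with $t\in S$, where $N_x=M_{t^-}$ and $M_x=M_t$.
The morphisms $u_t\colon M_{t^-}\to M_t$, together with identities, give a morphism $F\colon N\to M$.
For $t\in S$, choose $g_t$ exhibiting $u_t$ as an $\omega$-isomorphism.
Define $G_x\colon M_x\to N_x[\omega]$ to be $g_t$ for $x\in[t,t+\tau)$, and $\eta_\omega$ for all other $x$.

Compatibility of $G$ with the structure morphisms only needs to be checked across $t$ and across $t+\tau$, for $t\in S$.
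There it reads $g_t\circ u_t=\eta_\omega$ and $u_t[\omega]\circ g_t=\eta_\omega$, respectively.
The same identities show that $(F,G)$ is a $(0;v)$-interleaving, where $v=(0,\omega,\dots,\omega)$.
Since $v_1=0$, it gives a $(0;v)$-interleaving between $\sigma N$ and $\sigma M$ for every $\sigma$.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lemma}\label{lem:separate}
Let $X$ and $Y$ be $\eps$-interleaved.
Assume that $X$ has at most $s$ critical values, and that each of them is at distance greater than $2\eps$ from the others and from $\crit(Y)$.
Then $\eta_{2s\eps}=0$ on every slice of $X$.
\end{lemma}
\begin{proof}
Let $\alpha\colon X\to Y[\eps]$ and $\beta\colon Y\to X[\eps]$ be the interleaving, let $t\in\crit(X)$, and let $t'<t$ be very close to $t$.
By assumption, the morphisms $\phi^Y_{t'-\eps,t+\eps}$, $\phi^X_{t'-2\eps,t'}$, and $\phi^X_{t,t+2\eps}$ are invertible.
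Omitting shifts from the notation, let
\[
g=\beta_{t'-\eps}\circ(\phi^Y_{t'-\eps,t+\eps})^{-1}\circ\alpha_t\;\colon\; X_t\to X_{t'}[2\eps].
\]
Naturality of $\alpha$ and $\beta$ gives
\begin{align*}
\phi^X_{t,t+2\eps}\circ\phi^X_{t',t}\circ g&=\beta_{t+\eps}\circ\alpha_t=\phi^X_{t,t+2\eps}\circ\eta_{2\eps},\\
g\circ\phi^X_{t',t}\circ\phi^X_{t'-2\eps,t'}&=\beta_{t'-\eps}\circ\alpha_{t'-2\eps}=\eta_{2\eps}\circ\phi^X_{t'-2\eps,t'}.
\end{align*}
Cancelling the invertible factors, we see that $\phi^X_{t',t}$ is a $2\eps$-isomorphism.
Since $X_x=0$ for very negative $x$, each morphism $0\to X_x$ is a $2s\eps$-isomorphism, which is the claim.
\end{proof}

\subsection{The general bound}\label{sec:bound}

\begin{definition}
A \emph{signed barcode invariant} $\B$ assigns a signed barcode to each isomorphism class of modules. We say that $\B$
\begin{enumerate}
\item is \emph{natural} if $\B(\lambda M)=\lambda\B(M)$ for all increasing affine maps $\lambda\colon\R\to\R$, where $\lambda$ acts on each bar;
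\item has \emph{complexity at most} $s\geq1$ if every bar of every $\B(M)$ has at most $s$ critical values;
\item is \emph{stable with modulus $f$} if $\dhat(\B(M),\B(N))\leq f(d_I(M,N))$ whenever $d_I(M,N)<\infty$. Here $f\colon\R_{\geq0}\to\R_{\geq0}$ is non-decreasing and tends to $0$ at $0$.
\end{enumerate}
\end{definition}

If an exact structure is preserved by the functors $M\mapsto\lambda M$, then so are its minimal projective resolutions, and the associated signed barcode is natural.
This applies to the usual Betti numbers, which are stable with constant $n^2-1$ \cite{OS24}.
It also applies to $\Brk$, for which (1) holds for all increasing homeomorphisms.
Condition (2) holds when the bars are free modules, hooks, rectangles, or any other modules with presentations of bounded size.

\begin{theorem}\label{thm:jump}
Let $\B$ be natural, of complexity at most $s$, and stable with modulus $f$.
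Then $\|\B(M)\|\leq s\cdot f(\omega)$ for every module $M$ and every $\omega>\jump(M)$.
\end{theorem}
\begin{proof}
Fix $\eps>f(\omega)$.
Let $T$ be the finite set consisting of the critical values of $M$ and those of all the bars of $\B(M)$.
Let $\tau>0$ be smaller than the distance between any two elements of $T$, so that $T$ and $T+\tau$ are disjoint.
Let $\lambda(x)=x+\tau$.
Choose $\sigma\geq1$ so large that distinct elements of $\sigma T\cup\sigma(T+\tau)$ are more than $2\eps$ apart.

By Lemma~\ref{lem:delay} with $S=\crit(M)$, we have $d_I(\sigma M,\sigma\lambda M)\leq\omega$.
Stability and naturality then provide a matching showing that $\sigma\B(M)\cup-\sigma\lambda\B(M)$ is $\eps$-null.
For a bar $X$ of $\B(M)$, there are three cases.
\begin{enumerate}
\item The bar $\sigma X$ is unmatched. Then $X$ is $\eps$-short, by \eqref{eq:unstretch}.
\item The bar $\sigma X$ is matched with $\sigma X'$, where $X'$ is a bar of $\B(M)$ of the opposite sign. Then $X$ and $X'$ are $\eps$-interleaved, again by \eqref{eq:unstretch}.
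\item The bar $\sigma X$ is matched with a bar $Y$ of $\sigma\lambda\B(M)$.
Since $\crit(\sigma X)\subseteq\sigma T$ and $\crit(Y)\subseteq\sigma(T+\tau)$, Lemma~\ref{lem:separate} applies.
The modules $X$ and $\sigma X$ have the same slices, so $\eta_{2s\eps}=0$ on every slice of $X$. Hence $X$ is $s\eps$-short.
\end{enumerate}
Keeping only the pairs from case (2), we see that $\B(M)$ is $s\eps$-null.
\end{proof}

For the rank exact decomposition, the factor $s$ can be removed, and small jumps can be treated separately from large ones.

\begin{proposition}\label{prop:hooks}
Let $S\subseteq\crit(M)$ with $\jump_t(M)<\omega$ for all $t\in S$.
Let $\C$ consist of the bars of $\Brk(M)$ that have a critical value in $S$.
Then $\|\C\|\leq c_n\omega$.
In particular, $\|\Brk(M)\|\leq c_n\cdot\jump(M)$.
\end{proposition}
\begin{proof}
Let $T=\crit(M)$.
The critical values of all the bars of $\Brk(M)$ lie in $T$.
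Indeed, a homeomorphism that fixes $T$ pointwise fixes $M$ up to isomorphism, so it permutes the finitely many bars, and such homeomorphisms move any point outside $T$ to infinitely many positions.

Fix $\eps>c_n\omega$, take $\tau$ and $\lambda$ as in Lemma~\ref{lem:delay}, and choose $\sigma\geq1$ such that distinct elements of $\sigma T\cup\sigma\lambda(T)$ are more than $\eps$ apart.
By Lemma~\ref{lem:delay} and Theorem~\ref{thm:known}(3), the signed barcode $\sigma\Brk(M)\cup-\sigma\lambda\Brk(M)$ is $\eps$-null.
Consider a bar of $\sigma\C$ that is not $\eps$-short.
By Theorem~\ref{thm:known}(2), it is matched with a hook whose endpoints are within $\eps$ of its own.
The two hooks therefore have the same critical values.
One of these lies in $\sigma S$, and $S$ is disjoint from $\lambda(T)$, so the second hook also belongs to $\sigma\C$.
Thus $\sigma\C$ is $\eps$-null, and so is $\C$, by \eqref{eq:unstretch}.
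The last claim is the case $S=T$.
\end{proof}

\subsection{Density of small jumps}\label{sec:dense}

\begin{lemma}\label{lem:shear}
Assume that $M(a)=0$ whenever $a_n$ is sufficiently large.
For all $\eps,\omega>0$, there is a module $M'$ with $d_I(M,M')\leq\eps$ and $\jump(M')\leq\omega$.
\end{lemma}
\begin{proof}
Choose an integer $m\geq1$ such that $M(a)=0$ for $|a_n|\geq m\omega$.
Let $\kappa(y)$ be $\lfloor y/\omega\rfloor$, truncated to the range $[-m,m]$.
For $\delta>0$, define
\[
M'(a)=M\big(a_1+\delta\kappa(a_n),\,a_2,\dots,a_n\big).
\]
This is the composite of $M$ with a monotone map that moves points by at most $m\delta$, so $d_I(M,M')\leq m\delta$.
It is finitely presentable, since it has a finite set of grid coordinates.
Its critical values are among the numbers $t-j\delta$ with $t\in\crit(M)$ and $|j|\leq m$.
Take $\delta\leq\eps/m$ so small that these numbers are distinct.

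At $x=t-j\delta$, the morphism $u\colon M'_{x^-}\to M'_x$ is invertible at every point $z=(a_2,\dots,a_n)$ outside the slab $j\omega\leq a_n<(j+1)\omega$.
For every $z$, at least one of $z$ and $z+\omega$ is outside the slab.
Accordingly, set $g_z=\eta_\omega\circ u_z^{-1}$ or $g_z=u_{z+\omega}^{-1}\circ\eta_\omega$.
The two formulas agree when both apply, and both composites of $g$ with $u$ equal $\eta_\omega$.
If $z\leq z'$, then $u_z$ or $u_{z'+\omega}$ is invertible, and the naturality square of $g$ commutes after composing with this morphism.
So $g$ is natural, and $u$ is an $\omega$-isomorphism.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $\B$ be natural, stable, and of bounded complexity.
Assume that $M$ and $N$ vanish for large values of the last parameter.
\begin{enumerate}
\item For every $\eps>0$, there are $M'$ and $N'$ within $\eps$ of $M$ and $N$ such that $\dhat(\B(M'),\B(N'))\leq\eps$.
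\item If $\B$ never has negative bars, then $\B(M)=\varnothing$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:shear} and Theorem~\ref{thm:jump}, there are modules $M'$ arbitrarily close to $M$ with $\|\B(M')\|$ arbitrarily small, and likewise for $N$. This proves (1).
In case (2), the triangle inequality for $d_B$ gives $\|\B(M)\|\leq f(d_I(M,M'))+\|\B(M')\|$, so $\|\B(M)\|=0$.
A non-zero finitely presentable module is at positive distance from $0$, so $\B(M)$ has no bars.
\end{proof}

\section{Bifiltrations of point clouds}\label{sec:data}

In this section, $n=2$, so that $c_n=9$.
We bound the jumps of two standard bifiltrations.
We use reduced homology $\widetilde H_i$ in a fixed degree $i\geq0$, which vanishes on the empty set.

\subsection{The multicover bifiltration}
Let $X\subseteq\R^d$ be finite and non-empty. For $(r,y)\in\R^2$, let
\[
\Cov(X)_{r,y}=\big\{z\in\R^d:\ \#\{x\in X:\|x-z\|_2\leq r\}\geq-y\,|X|\big\}.
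\]
For $y<0$, this is the region covered by at least a fraction $-y$ of the balls of radius $r$ centered at $X$.
For $y\geq0$, it is $\R^d$.
Let $M_X=\widetilde H_i(\Cov(X))$.
This module is finitely presentable, because the multicover bifiltration has a finite simplicial model \cite{She12,CKLO23}.

\begin{theorem}\label{thm:multicover}
If no $d+2$ points of $X$ lie on a common sphere, then $\jump(M_X)\leq(d+1)/|X|$.
If the same holds for $Y$, then
\[
\dhat\big(\Brk(M_X),\Brk(M_Y)\big)\leq\frac{9(d+1)}{\min(|X|,|Y|)}.
\]
\end{theorem}
\begin{proof}
Fix $t\geq0$.
We claim that, for $t'<t$ close enough to $t$, every shell $\{x:t'<\|x-z\|_2\leq t\}$ contains at most $d+1$ points of $X$.
Otherwise, there are $t'_j\to t$ and centers $z_j$ whose shells contain the same $d+2$ points of $X$.
The centers are bounded, so they have an accumulation point $z$, which is at distance exactly $t$ from all of these points.
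This contradicts the assumption if $t>0$, and it is impossible if $t=0$.

With $\omega=(d+1)/|X|$, the claim gives inclusions
\[
\Cov(X)_{t',y}\subseteq\Cov(X)_{t,y}\subseteq\Cov(X)_{t',y+\omega}\qquad\text{for all }y\in\R.
\]
Applying homology, we see that $(M_X)_{t'}\to(M_X)_t$ is an $\omega$-isomorphism.
There are no negative critical values, so $\jump(M_X)\leq\omega$.
The second statement follows from Proposition~\ref{prop:hooks}.
\end{proof}

The hypothesis holds almost surely for independent samples from any distribution with a density.
By Theorem~\ref{thm:jump}, the dissimilarity also tends to zero with the sample size when $\Brk$ is replaced by any other natural stable invariant of bounded complexity.

\begin{example}\label{ex:circle}
Let $d=2$ and $i=1$.
Let $X$ be a small generic perturbation of $N$ equally spaced points on the unit circle, and let $Y$ be a generic set of $N$ points of diameter less than $1/100$.
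A disk of radius $1/2$ centered on the circle contains a fraction $2\arcsin(1/4)/\pi>0.16$ of it.
So, for large $N$, the circle lies in $\Cov(X)_{0.5,-0.15}$.
The origin is not in $\Cov(X)_{0.6,-0.05}$, so the class of the circle survives a shift by $0.1$, and $d_I(M_X,0)\geq1/20$.

For $r\geq1/100$, the set $\Cov(Y)_{r,y}$ is empty or star-shaped around any point of $Y$.
Hence $d_I(M_Y,0)\leq1/200$, and
\[
d_I(M_X,M_Y)>\frac1{25},\qquad\text{whereas}\qquad\dhat\big(\Brk(M_X),\Brk(M_Y)\big)\leq\frac{27}{N}.
\]
The two modules are already told apart by their barcodes on the diagonal line through $(0.5,-0.15)$.
\end{example}

\subsection{The function-Rips bifiltration}
Let $X$ be a finite metric space and let $h\colon X\to\R$.
Let $M_h(t,r)$ be the reduced homology of the simplicial complex of subsets of $\{h\leq t\}$ of diameter at most $r$.
A point is a \emph{$\delta$-local minimum} if no point within distance $\delta$ of it has a strictly smaller value.

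\begin{proposition}\label{prop:rips}
Let $\C$ consist of the bars of $\Brk(M_h)$ that have a critical value which is not the value of a $\delta$-local minimum.
Then $\|\C\|\leq18\delta$.
If there is only one $\delta$-local minimum, then $\|\Brk(M_h)\|\leq18\delta$.
\end{proposition}
\begin{proof}
If $t$ is not the value of a $\delta$-local minimum, there is a retraction $\pi\colon\{h\leq t\}\to\{h<t\}$ that moves points by at most $\delta$.
For each simplex $A$, the diameter of $A\cup\pi(A)$ exceeds that of $A$ by at most $2\delta$.
So $\pi$ induces simplicial maps that increase the scale by $2\delta$, and their composites with the inclusions are contiguous to inclusions.
Thus $\jump_t(M_h)\leq2\delta$, and Proposition~\ref{prop:hooks} gives the first claim.
If there is only one $\delta$-local minimum, it is the unique global minimum.
Its value is not critical, since a point has no reduced homology.
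\end{proof}

For instance, let $X$ be a $\delta/3$-dense subset of a geodesic space, and let $h$ be the distance to a point of $X$.
Following geodesics towards this point shows that it is the only $\delta$-local minimum, so $\|\Brk(M_h)\|\leq18\delta$.
Yet the last slice of $M_h$ is the whole Vietoris--Rips persistence module of $X$.

\section{The generic value of the signed bottleneck dissimilarity}\label{sec:generic}

Small jumps are not preserved by perturbations, and modules with a class that never dies have infinite jump.
The generic statement therefore needs a different argument.
In Section~\ref{sec:gap}, we define the gap and locate the infinite bars.
In Section~\ref{sec:create}, we show that a generic module has many bars near prescribed places.
In Section~\ref{sec:transport}, we use these bars to build a matching.

\subsection{Fronts and the gap}\label{sec:gap}
For $1\leq k\leq\dim M(\infty)$, the set $U_k=\{a:\rk_M(a,\infty)\geq k\}$ is a finite, non-empty union of closed orthants.
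Its boundary $\Gamma_k(M)$ is the $k$th \emph{front} of $M$.
A front meets each diagonal line exactly once, and it is the graph of a continuous function on the space of these lines. In particular, it is connected.
On any line $\ell$, the infinite bars of $M|_\ell$ start at the points where $\ell$ meets the fronts.

\begin{definition}
For $\gamma\geq0$, let $G_\gamma(M,N)$ be the graph with one vertex for each $\Gamma_k(M)$ and one for each $\Gamma_k(N)$.
Two fronts $\Gamma$ and $\Gamma'$ are adjacent if $\inf\{\|p-p'\|_\infty:p\in\Gamma,\,p'\in\Gamma'\}\leq\gamma$.
We let $\gap(M,N)$ be the least $\gamma$ such that every component of $G_\gamma(M,N)$ has equally many fronts of $M$ and of $N$.
If $\dim M(\infty)\neq\dim N(\infty)$, we set $\gap(M,N)=\infty$.
\end{definition}

On a diagonal line $\ell$, an optimal matching pairs the infinite bars in order of birth.
This gives
\[
\gap(M,N)\leq d_B(M|_\ell,N|_\ell)\qquad\text{for every diagonal line }\ell.
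\]
By \eqref{eq:sandwich}, a $\delta$-interleaving moves each front by at most $\delta$ along diagonal lines.
So the gap changes by at most $2\delta$ when $M$ and $N$ are each moved by at most $\delta$.

\begin{lemma}\label{lem:fronts}
If $\Pj_a$ is a bar of $\Brk(M)$, then $a$ lies on a front of $M$.
For each component of $G_\gamma(M,N)$, the sum of $\mu_M(a,\infty)$ over the points $a$ on its fronts is the number of fronts of $M$ in the component.
\end{lemma}
\begin{proof}
For a module $X$, let $T(X)$ be the submodule of the elements that vanish in $X(\infty)$.
Then $T(X)(a)=\Hom(\Lh_{a,b},X)$ for all sufficiently large finite $b$.
So $T$ preserves the exactness of the minimal resolution $P_\bullet\to M$ that defines $\Brk(M)$.
Since $T(P_j)$ is the sum of the finite hooks of $P_j$, the quotient $P_\bullet/T(P_\bullet)$ is a free resolution of $M/T(M)$, and its summands are the infinite hooks of $P_\bullet$.
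It is minimal, because no differential of $P_\bullet$ has an invertible component between two summands.
The infinite bars are thus the multigraded Betti numbers of $M/T(M)$.

This module has injective structure morphisms, and its dimension at $a$ is $\rk_M(a,\infty)$.
Near a point that is on no front, its structure morphisms are therefore invertible.
The Koszul complex computing the Betti numbers at such a point is acyclic, which proves the first claim.

For the second claim, write the indicator function of $U_k$ as a finite sum $\sum_a\nu_k(a)\one[a\leq-]$, by inclusion--exclusion.
Taking alternating sums over small boxes shows that $\nu_k$ is supported on $\Gamma_k(M)$, and evaluating at a large point shows that its total mass is $1$.
Moreover, $\mu_M(-,\infty)=\sum_k\nu_k$, by the box formula.
Fronts in different components are disjoint, and the claim follows.
\end{proof}

\subsection{Creating bars}\label{sec:create}
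Call a pair $(a,b)$ \emph{regular} if $a\ll b$ or $b=\infty$.
Let $\mathcal N$ be the set of all other pairs $a\leq b$, including those with $a=b$.
We give the pairs the $\ell^\infty$-metric, with finite and infinite pairs at infinite distance.
This metric bounds the interleaving distance between the corresponding modules from above.

Let $\Sigma(M)$ be the set of regular pairs $(p,q)$ such that $[p,q)$ is a bar of $M|_\ell$ for some line $\ell$.
In particular, $(p,\infty)\in\Sigma(M)$ exactly when $p$ lies on a front.

\begin{lemma}\label{lem:notch}
If $(p,q)\in\Sigma(M)$, then there are modules $M'$ arbitrarily close to $M$, and regular pairs $(p',q')$ arbitrarily close to $(p,q)$, such that $\mu_{M'}(p',q')=1$.
\end{lemma}
\begin{proof}
Assume first that $q$ is finite.
Let $\ell$ be the line carrying the bar $[p,q)$, and let $v\in M(p)$ generate the corresponding summand of $M|_\ell$.
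Choose $p'\ll p$ and $q'\ll q$ on $\ell$, within $\delta$ of $p$ and $q$, such that $p\ll q'$ and no coordinate of $p'$ or $q'$ is a grid coordinate of $M$.
The vector $v$ vanishes at $q$, and its image $\bar v\in M(q')$ is not in the image of $M(p')$.

Let $M''$ be obtained from $M$ by adding a generator $e$ at $p'$ and the relation $e=v$ at $p$.
Let $M'$ be obtained from $M''$ by adding the relation $e=0$ at $q'$.
The morphism $M\to M''$ is injective, with cokernel $\Lh_{p',p}$.
The morphism $M''\to M'$ is surjective, and its kernel is generated by an element at $q'$ that vanishes at $q$.
So $d_I(M,M')\leq2\delta$.

Now let $a$ be near $p'$ and let $b$ be near $q'$.
Then $M'(a)$ is $M(p')\oplus\Bbbk e$ if $a\geq p'$, and $M(p')$ otherwise.
Also, $M'(b)$ is $M(q')/\Bbbk\bar v$ if $b\geq q'$, and $M(q')$ otherwise.
The generator $e$ maps to the class of $\bar v$, so
\[
\rk_{M'}(a,b)=\rk_M(p',q')+\one[a\geq p']\,\big(1-\one[b\geq q']\big).
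\]
The box formula gives $\mu_{M'}(p',q')=1$.

If $q=\infty$, take $M'=M''$ and $q'=\infty$.
Then $\rk_{M'}(a,\infty)=\rk_M(p',\infty)+\one[a\geq p']$ for $a$ near $p'$, and we conclude in the same way.
\end{proof}

\begin{lemma}\label{lem:many}
Let $z\in\Sigma(M)\cup\mathcal N$, let $\delta>0$, and let $K\geq1$.
There is an open ball around $M$ with an open and dense subset on which $\Brk$ has at least $K$ bars within $\delta$ of $z$.
\end{lemma}
\begin{proof}
For an open set $V$ of regular pairs, let $\mathcal O(V)$ be the set of modules $M'$ such that $\mu_{M'}$ is non-zero somewhere in $V$.
This set is open.
Indeed, a point of $V$ in the support of $\mu_{M'}$ can be isolated in a small box contained in $V$, whose vertices avoid the grid coordinates of $M'$.
By \eqref{eq:sandwich}, all modules close to $M'$ have the same ranks as $M'$ at these vertices, so the box formula applies to them with the same non-zero value.

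It suffices to find disjoint open sets $V_1,\dots,V_K$ of regular pairs within $\delta$ of $z$, such that each $\mathcal O(V_j)$ is dense in some ball around $M$.
We then intersect these open dense sets and use Theorem~\ref{thm:known}(1).

Suppose that $z\in\Sigma(M)$.
Translate its line to $K$ distinct nearby parallel lines, which is possible because $n\geq2$.
By the continuity in Section~\ref{sec:lines}, we get $K$ distinct points of $\Sigma(M)$ close to $z$. Let the $V_j$ be small disjoint neighborhoods of these points.
By continuity again, $\Sigma(M_1)$ meets every $V_j$ for all $M_1$ in some ball around $M$.
Lemma~\ref{lem:notch} shows that every $\mathcal O(V_j)$ is dense in this ball.

Suppose now that $z\in\mathcal N$.
Choose $K$ distinct points of $\mathcal N$ close to $z$, and let the $V_j$ consist of the regular pairs in small disjoint neighborhoods of these points.
Given any module $M_1$, we can find $(a,b)\in V_j$ such that $\mu_{M_1}(a,b)=0$ and $\min_i(b_i-a_i)$ is arbitrarily small.
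The interval module $R$ supported on $\prod_i[a_i,b_i)$ is then arbitrarily close to $0$.
Inclusion--exclusion gives
\[
\rk_R=\sum_{\varnothing\neq I\subseteq\{1,\dots,n\}}(-1)^{|I|+1}\rk_{\Lh_{a,b^I}},
\]
where $b^I$ has the coordinates of $b$ on $I$ and those of $a$ elsewhere.
So $\mu_{M_1\oplus R}(a,b)=\pm1$, and $\mathcal O(V_j)$ is dense.
\end{proof}

\subsection{Transporting bars}\label{sec:transport}
An \emph{$\eps$-chain} is a finite sequence of pairs in which consecutive terms are within $\eps$.
In the next lemma we follow a bar as its line moves, as is done for vineyards \cite{CEM06}.

\begin{lemma}\label{lem:chain}
Let $(a,b)$ be a finite hook with $\mu_M(a,b)\neq0$.
For every $\eps>0$, there is an $\eps$-chain in $\Sigma(M)\cup\mathcal N$ from $(a,b)$ to a pair of the form $(p,p)$.
\end{lemma}
\begin{proof}
If $(a,b)\in\mathcal N$, then the segment from $(a,b)$ to $(a,a)$ lies in $\mathcal N$.
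It is therefore enough to join a regular $(a,b)$ to $\mathcal N$.

We first show that $(a,b)\in\Sigma(M)$.
Let $\ell$ be the line through $a$ and $b$, and take $a^-$ and $b^-$ on $\ell$, slightly below $a$ and $b$.
For $a^-\leq p\leq a$ and $b^-\leq q\leq b$, set
\[
m(p,q)=\rk_M(p,b^-)-\rk_M(a^-,b^-)-\rk_M(p,q)+\rk_M(a^-,q).
\]
Restrict $M$ to the totally ordered set $a^-\leq p\leq a\leq b^-\leq q\leq b$.
Then $m(p,q)$ counts the bars that are born in $(a^-,p]$ and die in $(b^-,q]$, so $0\leq m(p,q)\leq m(a,b)$.
Also, $m(a,b)$ is the multiplicity of $[a,b)$ in $M|_\ell$.
If this were zero, then $\rk_M(p,q)$ would be the sum of a function of $p$ and a function of $q$ on the box $[a^-,a]\times[b^-,b]$.
The box formula would then give $\mu_M(a,b)=0$, a contradiction.

Next, let $o$ be above all the grades of a presentation of $M$, and let $R>0$ bound their distances to $o$.
Let $\ell'$ be the line $t\mapsto o+t(1,\delta,\dots,\delta)$, where $0<\delta\leq\eps/R$.
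By the formula in Section~\ref{sec:lines}, all the finite endpoints of bars of $M|_{\ell'}$ have parameters in $[-R,0]$.
So every finite bar $[p,q)$ of $M|_{\ell'}$ satisfies $q_2-p_2\leq\eps$, and $(p,q)$ is within $\eps$ of $\mathcal N$.

Interpolate linearly between the parametrizations of $\ell$ and $\ell'$.
By continuity and compactness, there are lines $\ell=\ell_0,\dots,\ell_k=\ell'$ and matchings between consecutive barcodes with two properties: matched endpoints are within $\eps$ in $\R^n$, and unmatched bars $[p,q)$ satisfy $\|q-p\|_\infty\leq\eps$.
Follow the bar $[a,b)$ through these matchings until it is unmatched or it reaches $\ell'$.
In both cases, we get an $\eps$-chain in $\Sigma(M)$ that ends within $\eps$ of $\mathcal N$.
\end{proof}

Let $\mathcal L(M)$ be the signed barcode with $|\mu_M(L)|$ copies of each hook $L$, all with the sign of $\mu_M(L)$.
This is the minimal rank decomposition by hooks of \cite{BOO25}.

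\begin{lemma}\label{lem:cluster}
Let $M$ be a module, and let $\delta>0$ be sufficiently small.
If $d_I(M,M')<\delta$, then $\Brk(M')=\mathcal L'\cup\mathcal R$, where $\mathcal R$ is $2c_n\delta$-null, and there is a sign-preserving bijection between $\mathcal L'$ and $\mathcal L(M)$ that pairs $c_n\delta$-interleaved bars.
\end{lemma}
\begin{proof}
Take $\delta$ such that the distinct hooks occurring in $\Brk(M)$ are at interleaving distance greater than $2c_n\delta$ from each other and from $0$.
By Theorem~\ref{thm:known}(3), the signed barcode $\Brk(M')\cup-\Brk(M)$ is $c_n\delta$-null.
In such a matching, each copy of a hook $L$ in $\Brk(M)$ is matched either with a copy of $L$ of the opposite sign in $\Brk(M)$, or with a bar of the same sign in $\Brk(M')$.
Counted with signs, the bars of $\Brk(M')$ that are matched with copies of $L$ therefore add up to $\mu_M(L)$.
Pair as many of them as possible with each other, at cost $2c_n\delta$, and put the remaining $|\mu_M(L)|$ in $\mathcal L'$.
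All other bars of $\Brk(M')$ are already matched among themselves or are $c_n\delta$-short.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:generic}
For all modules $M$ and $N$, we have $\dhat(\Brk(M),\Brk(N))\geq\gap(M,N)$.
For every $\eps>0$, the pairs $(M,N)$ such that $\dhat(\Brk(M),\Brk(N))\leq\gap(M,N)+\eps$ contain an open and dense set.
\end{theorem}
\begin{proof}
Suppose that $\Brk(M)\cup-\Brk(N)$ is $\gamma$-null.
Each infinite bar is then matched with an infinite bar whose generator is within $\gamma$ of its own.
By Lemma~\ref{lem:fronts}, the two generators lie on fronts in the same component of $G_\gamma(M,N)$.
Counting the infinite bars in a component with signs, the same lemma shows that it has equally many fronts of $M$ and of $N$.
This proves the lower bound.

For the upper bound, fix $M$, $N$, and $\eps>0$, and let $g=\gap(M,N)$.
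If $g=\infty$, the gap is infinite near $(M,N)$ and there is nothing to prove.
Otherwise, we find a neighborhood of $(M,N)$ with an open and dense subset on which the dissimilarity is at most the gap plus $4\eps$.
Since $(M,N)$ and $\eps$ are arbitrary, this suffices.

\medskip\noindent\emph{Choice of chains.}
Let $\mathcal L=\mathcal L(M)\cup-\mathcal L(N)$.
For each finite bar of $\mathcal L$, take an $\eps$-chain as in Lemma~\ref{lem:chain}, and stop it at its first $\eps$-short term.
By Lemma~\ref{lem:fronts}, the infinite bars of $\mathcal L$ can be grouped into pairs of opposite signs that lie in the same component of $G_g(M,N)$.
Fronts are connected, so each such pair is joined by a $(g+\eps)$-chain of infinite hooks in $\Sigma(M)\cup\Sigma(N)$.

Call a term of one of these chains \emph{interior} if it is neither the first nor the last.
Interior terms belong to $\Sigma(M)\cup\Sigma(N)\cup\mathcal N$, and they are not $\eps$-short.
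Let $K$ be the number of bars of $\mathcal L$ plus the number of interior terms, counted with multiplicity.

\medskip\noindent\emph{Choice of modules.}
Choose $\delta>0$ with $2c_n\delta\leq\eps/2$, small enough for Lemma~\ref{lem:cluster} to apply to both $M$ and $N$.
Apply Lemma~\ref{lem:many} to each of the finitely many interior terms, using $M$ or $N$ as appropriate.
After decreasing $\delta$, we get an open and dense set of pairs $(M',N')$ in the product of the open $\delta$-balls around $M$ and $N$, with the following property.
The signed barcode $\C=\Brk(M')\cup-\Brk(N')$ has at least $2K$ bars within $\eps/2$ of each interior term.
Fix such a pair.

By Lemma~\ref{lem:cluster}, we have $\C=\mathcal L'\cup\mathcal R$, where the bars of $\mathcal L'$ correspond to those of $\mathcal L$ up to an $\eps$-interleaving, and $\mathcal R$ is $\eps/2$-null.
Fix a matching of $\mathcal R$ of this cost.
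A bar within $\eps/2$ of an interior term is not $\eps/2$-short, so it either belongs to $\mathcal L'$ or is matched in $\mathcal R$.
By the choice of $K$, we can greedily assign a different matched pair of $\mathcal R$ to each interior term, such that both bars of the pair are within $\eps$ of this term in the interleaving distance.

\medskip\noindent\emph{The matching.}
Consider a chain $z_0,\dots,z_m$ that starts at a positive bar, the other case being symmetric.
Let $(X_j^+,X_j^-)$ be the pair assigned to $z_j$, for $0<j<m$, and let $X_0^+\in\mathcal L'$ correspond to $z_0$.
Undo these pairs, and match $X_{j-1}^+$ with $X_j^-$ for $0<j<m$.

If the chain joins two infinite bars, match $X^+_{m-1}$ with the negative bar of $\mathcal L'$ that corresponds to $z_m$.
Otherwise, leave the one remaining bar unmatched.
It is within $2\eps$ of the $\eps$-short term $z_m$, so it is $3\eps$-short.
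Every new pair has cost at most $(g+\eps)+2\eps$.
Doing this for all chains, and keeping the rest of the matching of $\mathcal R$, we get
\[
\dhat\big(\Brk(M'),\Brk(N')\big)=\|\C\|\leq g+3\eps\leq\gap(M',N')+2\delta+3\eps\leq\gap(M',N')+4\eps.\qedhere
\]
\end{proof}

\section{Other invariants and dissimilarities}\label{sec:other}

We conclude by describing the scope of our results.
We begin with other ways of comparing rank exact decompositions.
A dissimilarity $d$ on signed barcodes is \emph{balanced} if $d(\C,\D)$ does not change when negative bars of $\C$ are moved to the positive part of $\D$.
By \cite[Proposition~6.7]{BOOS24}, a balanced $d$ that satisfies $d(\Brk(M),\Brk(N))\leq d_I(M,N)$ for all $M$ and $N$ is at most $\dhat$ on signed barcodes of hooks.
This has the following consequence.

\begin{corollary}
The upper bounds in Theorems~\ref{thm:multicover} and~\ref{thm:generic} hold for every such dissimilarity $d$.\qed
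\end{corollary}

The next result shows that the information visible on lines can only be lost when there are many negative bars.

\begin{proposition}
Let $m$ be the total number of negative bars in $\Brk(M)$ and $\Brk(N)$.
For every line $\ell$ whose direction satisfies $\min_iv_i=1$, we have
\[
d_B(M|_\ell,N|_\ell)\leq(m+1)\cdot\dhat\big(\Brk(M),\Brk(N)\big).
\]
\end{proposition}
\begin{proof}
A hook restricts to an interval module or to zero on $\ell$, and an $\eps$-interleaving restricts to an $\eps$-interleaving.
The rank invariant determines a one-parameter barcode.
So the restricted positive bars of $\Brk(M)$ consist of the bars of $M|_\ell$ together with the restricted negative bars, and likewise for $N$.

A signed matching of cost $\eps$ thus gives an $\eps$-matching between $A\cup Z$ and $B\cup Z$, where $A$ and $B$ are the barcodes of $M|_\ell$ and $N|_\ell$, and $|Z|\leq m$.
Identify the two copies of $Z$, and follow the matching starting from a bar of $A$ or $B$.
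We reach either a bar of the other barcode in at most $m+1$ steps, or an $\eps$-short bar in at most $m$ steps.
These paths are disjoint, so they give a matching between $A$ and $B$ of cost at most $(m+1)\eps$.
\end{proof}

\begin{remark}
None of the hypotheses of Theorem~\ref{thm:jump} can be dropped.
The invariant that has $M$ itself as its only bar is natural and stable, but it has unbounded complexity.
The barcode of $M$ on one fixed diagonal line, with each bar $[p,q)$ recorded as $\Lh_{p,q}$, is stable and has complexity $2$, but it is not natural.
The invariant that has one bar $\Pj_a$ for each generator of a minimal presentation is natural and has complexity $1$, but it is not stable.
All three are unsigned and are non-empty on some module of bounded support, in contrast with Corollary~\ref{cor:dense}(2).
\end{remark}

\begin{remark}
Our results do not apply to the signed $1$-Wasserstein distance of \cite{OS24}, where the costs along a chain add up.
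They do not apply to the matching distance \cite{Lan18}, which cancels bars on each line before matching them, or to the distance of Asashiba and Patel \cite{AP26}, which also uses the differentials of the resolutions.
We do not know whether an exact structure whose projectives have unbounded complexity can give a signed barcode that is natural, stable, and generically discriminative on modules of bounded support.
By Corollary~\ref{cor:dense}, this is the only remaining possibility for natural signed barcodes coming from exact structures and compared using $\dhat$.
\end{remark}

\end{document}
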